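# The "Temperature" of a Bubble and the Tail of the Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roehner and Sornette (2000) describe traders who copy their neighbours under Gaussian noise. They identify this dynamics with the Ising model and read a bubble as its low-temperature phase. We determine exactly which noise laws support this picture. Strong imitation sustains a bubble on every bounded-degree expander if and only if the logarithm of the noise tail is regularly varying with index one. Gaussian noise fails this test. Attaching one fixed finite graph to each trader then removes the bubble, and any divergence of the susceptibility, at every strength of imitation, although it leaves the Ising equilibrium of the original traders unchanged. On other networks a bubble appears as imitation grows and then disappears. On the positive side, we prove that the Gaussian model has an exponentially long-lived bubble on random regular graphs of every degree at least three, even against adverse fundamentals.

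## 1. The hidden role of the noise in models of imitation

### 1.1 Two curves that look alike

Bliss (1934) described the response of animals to a poison by the Gaussian distribution function. Berkson (1944) preferred the logistic one. Chambers and Cox (1967) found that very large samples are needed to tell them apart, and the choice is usually treated as a matter of convenience.

Traders who respond to one another through the logistic curve follow an Ising dynamics (Peretto 1984). One may therefore expect Gaussian traders to behave in the same way, at least qualitatively. We show that on a network they need not.

### 1.2 The imitation hypothesis

Place $N$ traders on a finite simple undirected graph. Trader $i$ buys ($s_i=1$) or sells ($s_i=-1$) according to

$$s_i(t+1)=\operatorname{sign}\big(Kh_i(t)+\eta_i(t+1)\big),\qquad h_i=\sum_{j\sim i}s_j. \tag{1}$$

This is equation (5) of Roehner and Sornette (2000), read with simultaneous updates and independent idiosyncratic noises. In their interpretation $1/K$ is a temperature, a bubble occurs when it is low, and indicators of public interest measure it.

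We allow any symmetric noise with a continuous distribution function $F$ and unbounded support. Its log-odds

$$\psi(x)=\log\frac{F(x)}{1-F(x)}$$

is odd and nondecreasing, and $\psi(x)\sim-\log P(\eta>x)$ as $x\to\infty$. We say that $\psi$ has *index* $\alpha$ if $\psi(yx)/\psi(x)\to y^\alpha$ as $x\to\infty$ for every $y>0$. Logistic and Laplace noises have index 1, Gaussian noise has index 2, and Student noise has index 0.

### 1.3 Definition of a bubble

Let $m(t)=N^{-1}\sum_iE s_i(t)$ when everybody buys at time 0. Runs of (1) driven by the same noises preserve the order of their initial states. By symmetry, $Es_i(t)$ is therefore the probability that the all-buy and all-sell runs disagree at $(i,t)$. In particular it is nonnegative.

- A sequence of networks with $N\to\infty$ *has a bubble* at $K$ if, for some $c>0$ and all large $N$, $m(t)\ge c$ for all $t\le e^{cN}$.
- A family of networks is *forgetful* at $K$ if $m(t)\le Ce^{-ct}$, with $C,c>0$ independent of the network. The dynamics then mixes in time $O(\log N)$.

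A graph is a *$(\phi,\delta)$-expander* if at least $\phi|X|$ edges leave every set $X$ of at most $\delta N$ vertices. An *expander sequence* has $N\to\infty$, bounded degrees, a fixed $\phi>0$ and $\delta=1/2$.

### 1.4 How to establish a bubble?

A first approach assumes logistic noise and uses the Gibbs measure. On bounded-degree nonamenable graphs, order then survives even a small external field (Jonasson and Steif 1999). Montanari and Saberi (2008) relate its lifetime on finite networks to their connectivity.

A second approach allows general noise but averages over the network (Brock and Durlauf 2001; Leonidov, Savvateev and Semenov 2021). The transition found in this way depends on the noise through its density at zero, and the tail plays no part.

A third approach treats irreversible dynamics on a fixed graph. For the majority vote process, whose error rate ignores the size of the majority, low-noise order is known on regular trees (Bramson and Gray 2021; Ding and Huang 2025) and on certain other nonamenable graphs (De Gaspari 2025).

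Some departures from the usual picture are also known. Jackson and Watts (2002) showed on a star that mistakes by the hub can change which convention is selected. Reentrance occurs in Ising models with an external field (Schonmann and Tanaka 1998) or with couplings of both signs (Pei 2026). Tobias, Stahl and Khemani (2026) argue that nonreciprocal weights create order on a tree. Our networks have equal, positive, reciprocal couplings, and our counterexamples have no field. We know of no earlier classification of the noise laws for which such networks order.

### 1.5 Main results

For a finite connected rooted graph $\mathcal C$, let $G\circ\mathcal C$ be obtained by attaching a copy of $\mathcal C$, by its root, to each vertex of $G$.

**Theorem 1.** *The following are equivalent.*

*(i) $\psi$ has index 1.*

*(ii) Every expander sequence has a bubble for all sufficiently large $K$.*

*If (i) fails, then for every $\Delta\ge1$ there are a graph $\mathcal C$ and couplings $K_n\to\infty$ at each of which the networks $G\circ\mathcal C$, with $G$ of maximum degree at most $\Delta$, are forgetful.*

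No regularity of the tail is assumed. For the noise of the original model the failure is stronger.

**Theorem 2.** *Let the noise be standard Gaussian.*

*(a) For every $\Delta\ge1$ there is one graph $\mathcal C$ such that, at every $K>0$, the networks $G\circ\mathcal C$ with $G$ of maximum degree at most $\Delta$ are forgetful. At each $K$, their stationary susceptibility $N^{-1}\operatorname{Var}\sum_is_i$ is bounded independently of $G$.*

*(b) Some expander sequence is forgetful for all small $K$ and for all large $K$, but has a bubble at an intermediate $K$.*

In (a), $G$ may be a square lattice, a random regular graph or any other network of bounded degree. In the Ising equilibrium, summing over the spins of an attached graph gives the same factor for both values of its root. The attachment therefore has no effect on the Ising law of the original traders.

The last result shows where the Gaussian model does have a bubble.

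**Theorem 3.** *Assume one of the following.*

*(a) $\psi$ has index 1, and the networks are $(\phi,\delta)$-expanders of degree at most $\Delta$.*

*(b) The noise is Gaussian, and the networks are $(\phi,\delta)$-expanders of degree at most $\Delta$ with $\phi>(\sqrt2-1)\Delta/2$.*

*(c) $\psi$ has an index $\alpha\in(0,\infty)$, and the network is a uniformly random $d$-regular graph with $d\ge3$ fixed.*

*Then there is $f>0$ with the following property. For every $\varepsilon>0$ and all large $K$ there is $c>0$ such that, for large $N$ and from the all-buy state, fewer than $\varepsilon N$ traders sell at each time $t\le e^{cN}$, with probability at least $1-e^{-cN}$. This remains true if arbitrary "fundamental" terms $f_i(t)\ge-f$ are added to the fields $h_i(t)$. In (a), any $f<\phi$ will do. In (c), the conclusion holds with probability tending to one over the graph.*

### 1.6 Content of the paper

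Section 2 proves Theorem 3, which contains the implication (i)⇒(ii) of Theorem 1. Section 3 constructs the attached graphs and gives a criterion for forgetfulness. Section 4 applies it to Gaussian noise, and section 5 to every noise that does not have index 1.

## 2. Exponential tails sustain a bubble on every expander

### 2.1 Comparison with an Ising model in an adverse field

We bound (1) from below by a reversible dynamics and apply the standard bottleneck estimate. The tolerance of expanders to a field is the phenomenon found by Jonasson and Steif (1999).

**Lemma 1.** *Let $G$ be a $(\phi,\delta)$-expander and let $0<\varepsilon\le\delta$, with $k=\lfloor\varepsilon N\rfloor\ge1$. Suppose that $\beta>0$ and $g<\phi$ satisfy $\beta(\phi-g)\ge2+\log(4e/\varepsilon)$, and that*

$$\psi\big(K(h-f)\big)\ge\beta(h-g) \tag{2}$$

*for every value $h$ that a field $h_i$ can take. Then, for any fundamentals $f_i(t)\ge-f$, the all-buy run has fewer than $k$ sellers at all times $t\le e^k$, with probability at least $1-Ne^{-k}$.*

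*Proof.* Let $y(t)$ start from all-buy and choose $+1$ with log-odds $\beta(h-g)$, where $h$ is its own local field. Drive $s$ and $y$ by the same uniform variables $F(\eta_i(t))$. By (2) and induction, $s(t)\ge y(t)$.

Consider the double cover $V\times\{0,1\}$ of $G$, in which $(i,0)\sim(j,1)$ when $i\sim j$. Start with both layers positive and store $y(t)$ on layer $t\bmod2$. Each time step rewrites one layer. Since a layer contains no edge, this can be done one site at a time. Each such update is a heat-bath update for the measure

$$\pi(X)=e^{-\beta(|\partial X|-g|X|)},$$

where $X$ is the set of negative sites and $\partial X$ its edge boundary. The initial law is at most $\pi$, because $\pi(\emptyset)=1$. As $\pi$ is invariant, the law after any number of updates is at most $\pi$.

Let $X_0,X_1\subset V$ be the two layers of a set $X$ with $|X|=k$, and put $u=1_{X_0}+1_{X_1}$. The triangle inequality gives

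$$|\partial X|\ge\sum_{ij\in E(G)}|u(i)-u(j)|=|\partial(X_0\cup X_1)|+|\partial(X_0\cap X_1)|\ge\phi k.$$

The size of $X$ changes by at most one in each update. The probability that it reaches $k$ within $Ne^k$ updates is therefore at most

$$Ne^k\binom{2N}{k}e^{-\beta(\phi-g)k}\le Ne^k(4e/\varepsilon)^ke^{-\beta(\phi-g)k}\le Ne^{-k}.\qquad\square$$

### 2.2 Proof of Theorem 3

We may assume $\varepsilon\le\delta$. For index $\alpha>0$ we have $\psi(Ky)/\psi(K)\to\operatorname{sign}(y)|y|^\alpha$ for every real $y$. Suppose that some $\beta_0>0$ and $g<\phi$ satisfy

$$\operatorname{sign}(h)|h|^\alpha>\beta_0(h-g) \tag{3}$$

for each of the finitely many possible $h$. Then (2) holds for small $f$ and large $K$, with $\beta=\beta_0\psi(K)\to\infty$, and Lemma 1 applies.

(a) Take $\beta_0=1$ and $0<g<\phi$. Here (2) holds for large $K$ whenever $f<g$.

(b) Choose $0<g<\phi$ with $4g(\Delta+g)>\Delta^2$, and then $\beta_0$ with $\Delta^2/(\Delta+g)<\beta_0<4g$. The upper bound on $\beta_0$ gives $h^2-\beta_0h+\beta_0g>0$, which is (3) for $h\ge0$. The lower bound gives (3) for $-\Delta\le h<0$.

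(c) For every $\phi<d-2$ there is $\delta>0$ such that a random $d$-regular graph is a $(\phi,\delta)$-expander with probability tending to one (Hoory, Linial and Wigderson 2006, Theorem 4.16). It suffices to check (3) at $g=d-2$, since strict inequalities survive a small decrease of $g$.

The possible fields are $-d,-d+2,\dots,d$. For $0\le h\le d-2$, (3) holds for any $\beta_0>0$. For $h=d$ it reads $\beta_0<d^\alpha/2$. For $h=-u$ with $1\le u\le d$ it reads $\beta_0>u^\alpha/(u+d-2)$. These conditions are compatible, because $u^\alpha\le d^\alpha$ and $u+d-2\ge2$, and the two are never equalities together. $\square$

## 3. A circle of friends can cut a trader off from the market

### 3.1 Definition of the cell

The *cell* $\mathcal C(D,\ell_a,\ell_b)$ has two nonadjacent *hubs* $a$ and $b$, and $D$ *relays* adjacent to both. In addition, $a$ carries $\ell_a$ leaves and $b$ carries $\ell_b$ leaves. The root is $b$.

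We shall tune the leaves so that a reversal of the cell almost always begins at $a$, which does not see the market. When the hubs disagree, the relays are fair coins. Their fluctuation, of order $\sqrt D$, then settles the outcome with little regard to the market. As in Landauer's (1975) "blowtorch", different moves take place at different effective temperatures.

If $G$ is a $(\phi,1/2)$-expander, then $G\circ\mathcal C$ is an expander too. Indeed, take a set $X$ of traders, complemented if necessary so that the number $k$ of roots in it is at most half of all roots. If $X$ cuts $k'$ cells, then $|\partial X|\ge\phi k+k'$ and $|X|\le|\mathcal C|(k+k')$. So the expansion is at least $\min(\phi,1)/|\mathcal C|$.

### 3.2 The dynamics of the hubs

Let $G=(V,E)$ have degree at most $\Delta$. Write $H_v(t)=(a_v(t),b_v(t))$ for the hubs at $v\in V$, and let $x=\sum_{u\sim v}b_u(t+1)\in[-\Delta,\Delta]$. Then

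$$a_v(t+2)=\operatorname{sign}(S+U+\zeta_a),\qquad b_v(t+2)=\operatorname{sign}(S+W+x+\zeta_b). \tag{4}$$

Here $\zeta_a,\zeta_b$ are the hub noises divided by $K$. The variables $S,U,W$ are the sums, at time $t+1$, over the relays, the leaves of $a$ and the leaves of $b$. They are functions of $H_v(t)$ and of fresh noises. All the noises used in (4) are independent of the history of the hubs up to time $t+1$, and are independent between cells.

We call a pair $H_v$ *unanimous* if it is $++$ or $--$, and *split* otherwise. From the state $++$, a relay sells with probability $p=P(\eta>2K)$ and a leaf with probability $q=P(\eta>K)$. For this state define

$$\sigma=P(|S+W+\zeta_b|\le\Delta),\qquad r=P(S+U+\zeta_a<0\ \text{ or }\ S+W+\zeta_b<-\Delta).$$

Thus $\sigma$ bounds the probability that the market matters, and $r>0$ is the probability of a change that the market cannot prevent. Put

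$$\theta=\frac1{5000\Delta},\qquad L=\max(\ell_a,\ell_b).$$

### 3.3 A criterion for forgetfulness

**Lemma 2.** *Suppose that*

$$\sqrt D\ge(L+\Delta+1)/\theta \tag{5}$$

*and $\sigma\le\theta r$. Then $m(t)\le6e^{-rt/100}$ on every $G\circ\mathcal C$ with $G$ of degree at most $\Delta$. The stationary susceptibility is bounded independently of $G$.*

*Proof.* We use three facts, each valid for every $x$.

- **(F1)** A unanimous pair changes with probability between $r$ and $r+\sigma\le2r$.
- **(F2)** A split pair becomes $++$ with probability at least $1/10$, and likewise $--$.
- **(F3)** The outcome of (4) depends on $x$ with probability at most $\theta r$ for a unanimous pair, and at most $\theta$ for a split pair.

The claims about unanimous pairs follow from the definitions and symmetry. For a split pair, $S$ is a sum of $D$ fair signs, so each of its values has probability at most $D^{-1/2}$. This gives $P(|S+W+\zeta_b|\le\Delta)\le(\Delta+1)/\sqrt D\le\theta$. It also gives $P(S>L+\Delta)\ge1/2-\theta\ge0.4$. If in addition $\zeta_a,\zeta_b>0$, the pair becomes $++$. This proves (F2), using only (5).

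Take two ordered runs driven by the same noises. Let $I_v(t)$ indicate that their pairs at $v$ differ, and put $I(t)=\sum_vI_v(t)$. Let $\tau_v(t)$ indicate that the pair of the upper run is split. Define a weight $w_v(t)$, equal to $0$ if the pairs agree, to $1$ if they are $++$ and $--$, and to $0.95$ otherwise.

Condition on the hubs of both runs up to time $t+1$. Put $n_v=\sum_{u\sim v}I_u(t+1)$, and let $J_v$ indicate that $I_v(t)=0$ and $I_v(t+2)=1$. Then

$$\begin{aligned}
EJ_v&\le\theta\,(r+\tau_v(t))\,n_v,\\
E\tau_v(t+2)-\tau_v(t)&\le2r-0.1\,\tau_v(t),\\
Ew_v(t+2)-w_v(t)&\le-0.05\,rI_v(t)+EJ_v.
\end{aligned}\tag{6}$$

The first line is (F3), and the second follows from (F1) and (F2). For the third, a weight $1$ drops to at most $0.95$ with probability at least $r$. A weight $0.95$ means that one pair is split and the other unanimous. By (F2) and monotonicity, the two then coalesce with probability at least $1/10$, so the expected new weight is at most $0.9$.

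A split cell is vulnerable to its neighbours, so we also count split cells next to disagreements:

$$P_t=\sum_v\sum_{u\sim v}\big[\tau_v(t)I_u(t+1)+I_v(t)\tau_u(t+1)\big].$$

Exchanging $u$ and $v$ in $P_{t+1}$ gives

$$P_{t+1}-P_t\le\sum_vn_v\big(\tau_v(t+2)-\tau_v(t)\big)+\Delta\sum_vJ_v. \tag{7}$$

Now set

$$\Lambda_t=\sum_v\big(w_v(t)+w_v(t+1)\big)+20\theta P_t-0.03\,rI(t).$$

Since $1+20\theta\Delta\le2$, the quantity $\Lambda_t$ lies between $0.9$ and $2$ times $I(t)+I(t+1)$. By (6) and (7),

$$\begin{aligned}
E\Lambda_{t+1}-\Lambda_t\le{}&-0.02\,rI(t)-0.03\,rI(t+1)\\
&+\sum_vn_v\big[2\theta(r+\tau_v(t))+20\theta(2r-0.1\tau_v(t))\big].
\end{aligned}$$

The terms in $\tau_v$ cancel. The last sum is then at most $42\theta\Delta rI(t+1)\le0.01\,rI(t+1)$. Hence $E\Lambda_{t+1}\le(1-r/100)\Lambda_t$. Removing the conditioning,

$$EI(t)\le\tfrac{20}{9}\,E\big[I(0)+I(1)\big]\,e^{-rt/100}. \tag{8}$$

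A relay or leaf can disagree at time $t+1$ only if its hubs disagree at time $t$. As $I(0)+I(1)\le2|V|$, the bound on $m(t)$ follows.

If the initial states differ at one trader, then $I(0)+I(1)\le\Delta+2$. By (8), the expected number of disagreeing traders at time $t$ is at most $Ae^{-rt/100}$, with $A$ independent of $G$. Now reveal the noises one at a time, in chronological order. A noise at time $t-k$ changes the conditional mean of $\sum_is_i(t)$ by at most $2Ae^{-rk/100}$. Orthogonality of martingale increments gives

$$\operatorname{Var}\sum_is_i(t)\le4A^2N\sum_{k\ge0}e^{-rk/50}.$$

Letting $t\to\infty$ bounds the susceptibility. $\square$

## 4. Gaussian noise can suppress the bubble at every coupling

In this section $\ell_b=0$, and both $\ell_a=\ell$ and $D$ are even. Let $Z=S+\zeta$, computed from the state $++$, where $\zeta$ is an independent copy of $\eta/K$. Then

$$\sigma=P(|Z|\le\Delta),\qquad r\ge\max\{P(Z<-\Delta),\,P(Z+U<0)\}.$$

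Put $\lambda=\psi(2K)/2$ and $\mu=\psi(K)/2$. For even $j$,

$$P(S=j)=\rho B_je^{\lambda j},\qquad\rho=P(S=0),\qquad B_j=\binom{D}{(D+j)/2}\Big/\binom{D}{D/2}. \tag{9}$$

The numbers $B_j\le1$ decrease with $|j|$, and each tends to 1 as $D\to\infty$. Also $\rho\le D^{-1/2}$.

### 4.1 Weak imitation

Let $n=\lceil4/\theta\rceil$ and $R=2\Delta n$. Choose $K_1>0$ so that $e^{\lambda R}\le2$ and $e^{2K^2R^2}\le2$ for $K\le K_1$. This choice does not involve $D$ or $\ell$.

Fix $u\in\{2\Delta,4\Delta,\dots,R\}$ and divide the event $|Z|\le\Delta$ into two parts. On the part where $S\ge R$, lower $S$ by $u$. By (9), this multiplies probabilities by at least $e^{-\lambda R}$. On the other part we have $\zeta>-R-\Delta$, and we lower $\zeta$ by $u$. This multiplies the density by $e^{K^2(u\zeta-u^2/2)}\ge e^{-2K^2R^2}$. Each part is mapped injectively into the event $|Z+u|\le\Delta$, so

$$\sigma\le4P(|Z+u|\le\Delta).$$

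These $n$ events are disjoint up to null sets, and each implies $Z\le-\Delta$. Hence $n\sigma\le4r$, and $\sigma\le\theta r$ for all $K\le K_1$.

### 4.2 Moderate and strong imitation

Define

$$Q(y)=\sum_{j\in2\mathbb Z}e^{\lambda j}P(\zeta<y-j).$$

This function is increasing and satisfies $Q(y+2)=e^{2\lambda}Q(y)$. By (9), $P(Z<y)\le\rho Q(y)$. Summing a geometric series for each value of $\zeta$ gives

$$Q(0)\le\frac{Ee^{-\lambda\zeta}}{1-e^{-2\lambda}}=\frac{e^{\lambda^2/2K^2}}{1-e^{-2\lambda}}.$$

Moreover $Ee^{-\lambda U}=\Gamma^\ell$, where $\Gamma=\cosh(\lambda-\mu)/\cosh\mu$. Take $D$ so large that $B_\ell\ge1/2$. Then

$$\sigma\le\rho\,e^{\lambda(\Delta+1)}Q(0),\qquad r\ge\tfrac12P(S=-U)\ge\tfrac14\rho\,\Gamma^\ell,$$

and therefore

$$\frac\sigma r\le\frac{4\,e^{\lambda(\Delta+1)+\lambda^2/2K^2}}{1-e^{-2\lambda}}\;\Gamma^{-\ell}. \tag{10}$$

For logistic noise $\lambda=2\mu$, so $\Gamma=1$ and the leaves have no effect. For Gaussian noise we use the identity

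$$F(x)(1-F(x))=\frac1\pi\int_0^1\frac{e^{-x^2(1+u^2)/2}}{1+u^2}\,du$$

(Owen 1956), which can be checked by differentiation. It shows that $\psi'=F'/(F(1-F))$ is strictly increasing on $(0,\infty)$. Thus $\lambda>2\mu$ and $\Gamma>1$ for every $K>0$.

As $K\to\infty$ we have $\lambda\sim K^2$, $\mu\sim K^2/4$ and $\log\Gamma\sim K^2/2$. So (10) gives

$$\log(\sigma/r)\le\big(\Delta+\tfrac32-\tfrac\ell2+o(1)\big)K^2. \tag{11}$$

*Proof of Theorem 2(a).* By continuity and these asymptotics, $\log\Gamma\ge cK^2$ on $[K_1,\infty)$ for some $c>0$. On the same interval, the fraction in (10) is at most $\theta e^{CK^2}$ for some $C$. Choose an even $\ell\ge C/c$, and then an even $D$ satisfying (5) and $B_\ell\ge1/2$. Together with section 4.1, this gives $\sigma\le\theta r$ for every $K>0$. Lemma 2 applies. $\square$

### 4.3 A bubble that melts on cooling

*Proof of Theorem 2(b).* Fix a large even $d$. Take a sequence of $d$-regular graphs $G$ whose nontrivial adjacency eigenvalues have modulus at most $3\sqrt d$. Such sequences exist (Friedman 2008) and are expander sequences.

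Put $\Delta=d$ and $\ell=2d+4$, and let $D$ be large. By section 4.1, inequality (11) and Lemma 2, the networks $G\circ\mathcal C$ are forgetful for all small $K$ and for all large $K$.

Now choose $K$ so that $\lambda=20/d$, and put $\rho_0=\rho Q(0)$. Since $\Gamma\le\cosh\lambda$, we have $\Gamma^\ell\le e^{\lambda^2\ell/2}\le2$ for large $d$. Take $D$ so large that $\rho_0\le10^{-4}$ and, by (9),

$$\tfrac12\rho_0e^{\lambda x}\le P(Z<x)\le\rho_0e^{\lambda x}\qquad\text{for even }|x|\le d.$$

Since $U$ is even, we also have $P(Z+U<0)\le\rho_0\Gamma^\ell\le2\rho_0$. Given the input $x$, which is even, a pair $++$ thus changes with probability at most $\rho_0(2+e^{-\lambda x})$. A pair $--$ changes with probability at least $\rho_0e^{\lambda x}/2$.

Give a pair the weight $\omega=0$, $0.95$ or $1$ according as it is $++$, split or $--$. Let $\omega'$ be its weight two steps later. The preceding bounds and (F2), with $e^{10}/40>500$, give

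$$E\omega'\le(1-500\rho_0)\,\omega+\begin{cases}3\rho_0&\text{if }x\ge d/2,\\(502+e^{20})\rho_0&\text{for every }x.\end{cases}$$

Let $\Omega_t$ be the average weight at time $t$, and suppose that $\Omega_t,\Omega_{t+1}\le0.2$. The average root spin $\bar b$ at time $t+1$ is then at least $0.56$. The eigenvalue bound gives $\sum_v(x_v-d\bar b)^2\le9d|V|$, so at most a fraction $2500/d$ of the cells have $x_v<d/2$. For large $d$ it follows that, conditionally on the hubs up to time $t+1$,

$$E\Omega_{t+2}\le(1-500\rho_0)\Omega_t+4\rho_0\le0.2-96\rho_0.$$

The cells update independently. By Hoeffding's inequality, $\Omega_{t+2}>0.2$ has conditional probability at most $e^{-2(96\rho_0)^2|V|}$.

From the all-buy state, $\Omega_0=0$ and $E\Omega_1\le2P(\eta>KD)\le0.1$ for large $D$. Hoeffding's inequality applies to $\Omega_1$ as well. A union bound now keeps $\Omega_t\le0.2$ for an exponentially long time, except with exponentially small probability. During this time the roots have average expected spin at least $1/2$. All other traders have nonnegative expected spin, so $m(t)\ge1/(2|\mathcal C|)$. $\square$

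## 5. Every other tail fails on some expander

We return to a general noise and finish the proof of Theorem 1. Fix $\Delta$. Unless $\psi$ has index 1, we shall find a cell that satisfies Lemma 2 along a sequence $K\to\infty$. Attaching it to an expander sequence then contradicts (ii).

### 5.1 The cost of reversing a hub

Put $T(y)=P(\eta>Ky)$, so that $q=T(1)$ and $p=T(2)$. Define

$$\Theta(y)=\max_{k\ge0}\,p^kT(y-2k).$$

With $Z=S+\zeta$ as before,

$$P(Z\le j)=\sum_{k=0}^D\binom Dkp^k(1-p)^{D-k}\,T(D-j-2k).$$

For $j\ge0$ this gives

$$2^{-D-1}\,\Theta(D-j)\le P(Z\le j)\le2^D\,\Theta(D-j). \tag{12}$$

In the lower bound, the indices $k>D$ are covered by $p^k\le p^D\le2p^DT(-D-j)$. Note also that $\Theta(y)\ge T(y)$, and that $\Theta(y)\ge p^{y/2}/2$ for even $y\ge0$.

Let $\underline c(y)=\liminf_{x\to\infty}\psi(yx)/\psi(x)$. We distinguish three cases.

### 5.2 Large deviations that are too cheap

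Suppose that $\underline c(2)<2$, or that $\liminf\underline c(y)/y<1$ as $y\to\infty$ through the integers. In either event, the two lower bounds on $\Theta$ provide $\gamma'\in(0,1)$ and arbitrarily large integers $Y$ such that $\Theta(Y)\ge q^{\gamma'Y}$ along a sequence $K\to\infty$. The sequence may depend on $Y$.

Fix $\gamma\in(\gamma',1)$ and an integer $\ell_0>\Delta$ with $\ell_0>\gamma(\ell_0+\Delta)$. Put $n=\lceil2/\theta\rceil$ and $\ell_i=\ell_0+(2\Delta+1)i$ for $0\le i<n$. Take $Y$ so large that (5) holds with $L=\ell_{n-1}$ whenever $D\ge(\gamma-\gamma')Y$.

Let $D$ maximize $\Theta(y)q^{-\gamma y}$ over the integers $0\le y\le Y$. Then

$$q^{-\gamma D}\ge\Theta(D)q^{-\gamma D}\ge q^{-(\gamma-\gamma')Y},$$

so $D\ge(\gamma-\gamma')Y$. Pass to a subsequence on which $D$ is constant. By maximality and (12),

$$P(Z\le j)=O(q^{-\gamma j})\,P(Z<0)\qquad\text{for integers }0\le j\le D. \tag{13}$$

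The $n$ events $|Z+\ell_i|\le\Delta$ are disjoint and imply $Z<0$. One of them therefore has probability at most $\theta P(Z<0)/2$. Pass to a subsequence on which the corresponding value $\ell=\ell_i$ is constant.

Use the cell with $\ell_a=0$ and $\ell_b=\ell$. Then $r\ge P(Z<0)$, and the event that no leaf sells contributes at most $\theta r/2$ to $\sigma$. The event that exactly $k\ge1$ leaves sell contributes at most $2^\ell q^kP(Z\le j)$, where $j=\Delta-\ell+2k\le D$.

If $j\le0$, this contribution is $O(q)\,r$. If $j>0$, it is $O(q^{k-\gamma j})\,r$ by (13), and $(\ell-\Delta)/2<k\le\ell$. The exponent $k-\gamma j$ is affine in $k$. At the ends of this range it equals $(\ell-\Delta)/2$ and $\ell-\gamma(\ell+\Delta)$, which are both positive. Hence $\sigma\le(\theta/2+o(1))\,r$, and Lemma 2 applies.

### 5.3 Large deviations that are too expensive

Suppose that section 5.2 does not apply and that $\limsup\psi(2x)/\psi(x)>2$. Then $p\le q^{2\gamma'}$ for some $\gamma'>1$, along a sequence $K\to\infty$. Choose $\epsilon>0$ with $\gamma=(1-2\epsilon)\gamma'>1$.

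There is $y_0\ge1$ such that $\underline c(y)>(1-\epsilon)y$ for all integers $y\ge y_0$. Applying this at the scale $2K$ gives $T(2y)\le p^{(1-\epsilon)y}$ for each such $y$ and large $K$. For every fixed even $Y'$ and large $K$ we deduce

$$\Theta(Y')\le p^{(1-\epsilon)(Y'/2-y_0)}. \tag{14}$$

Choose $\ell$ so that $u=\ell-\Delta$ satisfies $\gamma u>\ell$. Choose an even $Y$ such that (5) holds with $L=\ell$ for all $D\ge Y$. Put $Y'=Y+nu$, where $n$ is even and so large that

$$(1-\epsilon)(Y'/2-y_0)-Y/2\ge(1-2\epsilon)nu/2+1.$$

Combining (14) with $\Theta(Y)\ge p^{Y/2}/2$ and $2p\le1$ gives $\Theta(Y')\le q^{\gamma nu}\Theta(Y)$. Hence some $y\in\{Y,Y+u,\dots,Y'-u\}$ satisfies $\Theta(y+u)\le q^{\gamma u}\Theta(y)$. Pass to a subsequence on which $y$ is constant.

Use the cell with $D=y+\ell$, $\ell_a=\ell$ and $\ell_b=0$. By (12),

$$\sigma\le P(Z\le\Delta)\le2^D\Theta(y+u),\qquad r\ge q^\ell P(Z<\ell)\ge2^{-D-1}q^\ell\,\Theta(y).$$

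Thus $\sigma/r=O(q^{\gamma u-\ell})\to0$, and Lemma 2 applies.

### 5.4 The remaining tails have index one

If neither case applies, then $\psi(2x)/\psi(x)\to2$ and $\liminf\underline c(y)/y\ge1$ over the integers. For a real $z>0$ and a fixed large $k$,

$$\psi(zx)\sim2^{-k}\psi(2^kzx)\ge2^{-k}\psi(\lfloor2^kz\rfloor x).$$

So $\underline c(z)\ge2^{-k}\underline c(\lfloor2^kz\rfloor)$, and letting $k\to\infty$ gives $\underline c(z)\ge z$. The same inequality for $1/z$ gives $\limsup\psi(zx)/\psi(x)\le z$. Therefore $\psi$ has index 1, which completes the proof of Theorem 1. $\square$

## 6. Summary

The identification of a bubble with a low-temperature phase holds on all bounded-degree expanders exactly when the log-tail of the noise is regularly varying with index one. For such noise, the bubble lasts for an exponential time and withstands any adverse fundamental smaller than the expansion constant.

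For the Gaussian noise of the original model, the answer depends on the network. The bubble exists on random regular graphs and on sufficiently strong expanders. It can be removed at every coupling by a local change that the Ising equilibrium does not detect. It can also be present at one coupling and absent at all sufficiently strong ones. An indicator of collective agreement therefore cannot serve as a thermometer for $1/K$ without assumptions on the noise or on the network.

These results concern the model with simultaneous updates, and they leave the empirical correlations reported by Roehner and Sornette untouched. The networks that lose their bubble are specially constructed. We do not know the best constant in Theorem 3(b), nor whether the Gaussian model has a bubble on every supercritical Erdős–Rényi graph.
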